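\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb P}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Anisotropic points and stable irrationality]{Anisotropic points and hypersurfaces of small slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Schreieder's theorem that, in characteristic different from two, very general hypersurfaces of dimension $N\geq 3$ and degree at least $\log_2N+2$ are stably irrational.
The proof uses Hensel's lemma, a Newton polygon and two textbook facts on quadratic forms.
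\end{abstract}

\maketitle

\section{Introduction}

Smooth hypersurfaces of low degree are among the first varieties for which one would like to decide rationality, and among the most resistant.
Koll\'ar \cite{kollar} proved that a very general complex hypersurface is irrational once its degree exceeds roughly two thirds of its dimension.
Totaro \cite{totaro} obtained stable irrationality in a similar range, by means of the degeneration method of Voisin \cite{voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP}.

Schreieder \cite{Sch1} replaced these linear bounds by a logarithmic one.
His result was refined in \cite{Sch2,NO,Moe,LS}.
Recently, Hotchkiss \cite{Hot} removed the dependence on the dimension in degrees at least five, and B\"ohning, von Bothmer, Pirutka and Zhang \cite{BBPZ} did so for quartics.
These works build on the method or on the examples of \cite{Sch1}.
That method specializes a decomposition of the diagonal, pulls it back to an alteration of the special fibre, and pairs it with a class in unramified cohomology.

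\subsection{Main result}
The purpose of this paper is to prove Schreieder's theorem without these tools.

\begin{theorem}[Schreieder]\label{thm:main}
Let $n\geq 2$, $1\leq r\leq 2^n-2$ and $d\geq n+2$ be integers, and put $N=n+r$.
If $k$ is an uncountable field with $\operatorname{char}(k)\neq 2$, then a very general hypersurface of degree $d$ in $\CP^{N+1}_k$ is not retract rational, and hence not stably rational, over $\overline k$.
\end{theorem}

This contains \cite[Theorem 1.1]{Sch1}.
For given $N\geq 3$, the choice $n=\lceil\log_2N\rceil$ covers all degrees $d\geq \log_2N+2$.

The proof ends in Section \ref{sec:proof}.
In Section \ref{sec:suppl}, which is not needed for it, we show that the same argument gives retract irrationality in degrees at least five and all dimensions $N\geq 3$, and that a variant excludes a decomposition of the diagonal.

\subsection{Method}
We degenerate to a hypersurface $Z$ and call a point of $Z$ over a field $L$ \emph{anisotropic} if it lies in a fixed affine chart, its first $n$ coordinates $x_i$ are nonzero, and the form $\langle 1,x_1\rangle\otimes\dots\otimes\langle 1,x_n\rangle$ is anisotropic over $L$.
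The equation of $Z$ prevents anisotropic points over a complete discretely valued field from approaching the boundary of this region (Lemma \ref{lem:bounded}).
It follows that a chain of rational curves which starts at an anisotropic point also ends at one.
The generic point of the main component of $Z$ is anisotropic, while constant points are not.
On the other hand, if the general fibre were stably rational, then some chain would join the generic point to a constant point.

Several ingredients are taken from earlier work.
Up to the choice of the polynomial $G$ in (\ref{eq:f}), the hypersurface $Z$ is that of \cite{Sch1}, which was modelled on an example of Hassett--Pirutka--Tschinkel \cite{HPT}.
The second degeneration in Section \ref{sec:point} is also from \cite{Sch1}, and raising the degree by a multiple hyperplane is as in \cite{Sch2}.
Lemma \ref{lem:min} is classical; its use for computing the valuation of a sum of monomials in this context appears in \cite{Hot,BBPZ}, where it serves to prove that certain classes are unramified.
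That $R$-equivalence can replace zero-cycles in degeneration arguments was remarked in \cite{CTP} and developed in \cite{CT}; see also the work of Hotchkiss and Stapleton described in \cite[Section 1.2]{LS}.
The specialization of $R$-equivalence, which we reprove in a few lines, is well known through Madore and Koll\'ar, see \cite{kollar2} and \cite[Th\'eor\`eme 6.1]{CT}.

The new point is that anisotropy is an invariant of $R$-equivalence on $Z$ itself, however singular or non-reduced $Z$ may be.
Thus no blow-up, resolution or alteration is needed.
Chow groups, Galois cohomology and the Milnor conjecture do not enter either, and one equation serves for all degrees.

\section{Preliminaries}

\subsection{Conventions}
All fields, including residue fields, have characteristic different from two.
Varieties are integral.
Very general means outside a countable union of proper closed subsets of the parameter space.

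A variety $X$ over an algebraically closed field is retract rational if the identity of some nonempty open $U\subset X$ factors through an open subset $V$ of some $\CP^M$.
Stably rational varieties have this property.
For a projective scheme $Z$ over a field $L$, $R$-equivalence is the equivalence relation on $Z(L)$ generated by $\gamma(0)\sim\gamma(\infty)$ for all $L$-morphisms $\gamma:\CP^1_L\to Z$.

\subsection{Hahn series}\label{subsec:hahn}
For a field $E$, let $E((t^\Q))$ be the field of series $\sum_{a\in\Q}c_at^a$ with $c_a\in E$ and well-ordered support.
It contains $E[[t]]$, and its $t$-adic valuation has residue field $E$.
If $E$ is algebraically closed, then so is $E((t^\Q))$, see \cite{maclane}.
If $E\subset E'$, then elements of $E'$ that are algebraically independent over $E$ stay so over $E((t^\Q))\subset E'((t^\Q))$, as one sees by comparing the coefficients of each $t^a$ in a relation.

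\subsection{Quadratic forms}
We write $\langle c_1,\dots,c_m\rangle$ for the form $\sum c_jw_j^2$.
Put $[n]=\{1,\dots,n\}$.
For nonzero elements $x_1,\dots,x_n$ of a field and $I\subset[n]$, let $x^I=\prod_{i\in I}x_i$.
The Pfister form of $x$ is
$$
\psi_x:=\langle 1,x_1\rangle\otimes\dots\otimes\langle 1,x_n\rangle,\qquad \psi_x(w)=\sum_{I\subset[n]}x^Iw_I^2 .
$$

\begin{theorem}[{Pfister, \cite[Theorem X.1.7]{lam}}]\label{thm:pfister}
If $\psi_x$ is isotropic, then it is isomorphic to $\langle 1,-1,\dots,1,-1\rangle$.
\end{theorem}

\begin{theorem}[{Milnor, \cite[Theorem IX.3.1]{lam}}]\label{thm:milnor}
Let $\psi$ be an anisotropic form over $L(T)$.
Suppose that over the completion of $L(T)$ at each closed point of $\mathbb A^1_L$, $\psi$ is isomorphic to a diagonal form whose entries are units.
Then $\psi$ is isomorphic to the base change of a form over $L$.
\end{theorem}

This expresses the exactness of the sequence of Witt groups $W(L)\to W(L(T))\to\bigoplus_PW(L(P))$, together with the uniqueness of the anisotropic form in a Witt class.

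Over any valued field, an isotropic vector can be scaled so that it is integral with nonzero reduction.
Hence, for a diagonal form whose entries are units,
\begin{equation}\label{eq:lift}
\text{if the reduction is anisotropic, then so is the form.}
\end{equation}
Over complete fields there is a strong converse.

\begin{lemma}\label{lem:min}
Let $E$ be complete with respect to a discrete valuation $v$, and let $\langle c_1,\dots,c_m\rangle$ be anisotropic over $E$.
Then
$$
v\Big(\sum_jc_jw_j^2\Big)=\min_jv(c_jw_j^2)\quad\text{for all $w\in E^m$.}
$$
In particular, if the $c_j$ are units, then the reduction of the form is anisotropic.
\end{lemma}

\begin{proof}
We may assume that $w\neq 0$ and that the minimum is attained at $j=1$.
If the sum $\sigma$ had larger valuation, then Hensel's lemma would give $u\in E^*$ with $u^2=1-\sigma/(c_1w_1^2)$.
The vector $(uw_1,w_2,\dots,w_m)$ would then be isotropic.
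\end{proof}

\subsection{Very general hypersurfaces}
We call a polynomial of degree $d$ \emph{generic} if its coefficients are algebraically independent over the prime field $\F$.
A hypersurface is generic if it has a generic equation.
Generic hypersurfaces of positive dimension are smooth, hence geometrically integral.

\begin{lemma}\label{lem:generic}
Let $k$ and $\Omega$ be uncountable fields of the same characteristic, with $\Omega$ algebraically closed.
If some generic hypersurface $X'\subset\CP^{N+1}_\Omega$ of degree $d$ is not retract rational, then a very general hypersurface $X\subset\CP^{N+1}_k$ of degree $d$ is not retract rational over $\overline k$.
\end{lemma}

\begin{proof}
Let $X$ lie outside the countably many proper closed subsets of the parameter space that are defined over $\F$.
After scaling, the coefficients $h_j\in\overline k$ of its equation are algebraically independent over $\F$.
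Suppose that $X_{\overline k}$ is retract rational.
The open sets and morphisms involved are defined over a finitely generated extension $k_1$ of $\F(h_j)_j$.
Sending the $h_j$ to the coefficients of $X'$ embeds $\F(h_j)_j$ into $\Omega$.
This embedding extends to $k_1$, because $\Omega$ is uncountable and algebraically closed.
By base change, $X'$ is retract rational.
\end{proof}

\section{Degeneration method}

\begin{proposition}\label{prop:degeneration}
Let $\kappa$ be an algebraically closed field and let $\Phi\in\kappa[t][z_0,\dots,z_{N+1}]$ be homogeneous in the $z_i$.
Put $F=\Phi|_{t=0}$ and $Z=\{F=0\}\subset\CP^{N+1}_\kappa$.
Let $L/\kappa$ be a field extension and let $p=[1:p_1:\dots:p_{N+1}]\in Z(L)$ be such that
\begin{equation}\label{eq:generic}
p_1,\dots,p_N\text{ are algebraically independent over }\kappa,\quad \frac{\partial F}{\partial z_{N+1}}(p)\neq 0 .
\end{equation}
If $X=\{\Phi=0\}$ is a retract rational variety over $\Omega=\kappa((t^\Q))$, then $p$ is $R$-equivalent in $Z(L)$ to a point of $Z(\kappa)$.
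\end{proposition}

\begin{proof}
Let $K=L((t^\Q))$.
For a nonzero vector $c\in K^{N+2}$, let $v(c)$ be the least valuation of its entries, and let $\overline c\in L^{N+2}$ be the reduction of $t^{-v(c)}c$.
Then $[c]\mapsto[\overline c]$ maps $X(K)$ to $Z(L)$ and $X(\Omega)$ to $Z(\kappa)$.

By Hensel's lemma in $L[[t]]$, we can change the last coordinate of $p$ to obtain a point $\tilde p\in X(K)$ which reduces to $p$.
Since $p_1,\dots,p_N$ are algebraically independent over $\Omega$, this point lies over the generic point of $X$.
Let $U\subset X$ and $V\subset\CP^M_\Omega$ be nonempty open subsets with morphisms $a:U\to V$ and $b:V\to U$ such that $b\circ a=\id_U$.
Then $\tilde p\in U(K)$.
Choose $q\in U(\Omega)$, join $a(\tilde p)$ and $a(q)$ by a line (or a constant map) and apply $b$.
This yields a morphism $\CP^1_K\to X_K$ with $0\mapsto\tilde p$ and $\infty\mapsto q$.
It is given by a polynomial
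$$
\gamma(T)=c_0+c_1T+\dots+c_eT^e,\qquad c_l\in K^{N+2},
$$
with $[c_0]=\tilde p$, $[c_e]=q$ and $\Phi(\gamma(T))=0$.

Consider the Newton polygon of $\gamma$, i.e.\ the lower convex hull of the points $(l,v(c_l))$ with $c_l\neq 0$.
Let $i<j$ be the abscissae of two consecutive vertices.
There are $\rho,\mu\in\Q$ such that $v(c_l)+\rho l\geq\mu$ for all $l$, with equality for $l=i,j$ and strict inequality for $l<i$ and $l>j$.
Thus $t^{-\mu}\gamma(t^\rho T)$ has integral coefficients, and its reduction has lowest term $\overline c_iT^i$ and highest term $\overline c_jT^j$.
This reduction is a zero of $F$, so it defines a morphism $\CP^1_L\to Z_L$ with $0\mapsto[\overline c_i]$ and $\infty\mapsto[\overline c_j]$.
Going through the edges in order, we find that $p=[\overline c_0]$ is $R$-equivalent to $[\overline c_e]\in Z(\kappa)$.
\end{proof}

\section{A special hypersurface}\label{sec:hypersurface}

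Let $n,r,d,N$ be as in Theorem \ref{thm:main}.
Let $k_0$ be an algebraically closed field and put $\kappa=k_0((s^\Q))$.
As $r+1\leq 2^n-1$, we may choose a set $S$ of $r+1$ nonempty subsets of $[n]$ with $[n]\in S$.
Let $B$ be the set of all $I\subset[n]$ with $\frac n2-1\leq|I|\leq\frac n2+1$.
In the $N+1$ variables $x_1,\dots,x_n$ and $y_I$, $I\in S$, we define
\begin{equation}\label{eq:f}
f:=s^2G^2+\sum_{I\in S}x^Iy_I^2-x_1\cdots x_n,\qquad\text{where}\quad G:=\sum_{I\in B}x^I .
\end{equation}
Since $\deg f=n+2\leq d$, we get a homogeneous polynomial $F:=x_0^d\,f(x/x_0,y/x_0)$ of degree $d$.
Let
$$
Z:=\{F=0\}\subset\CP^{N+1}_\kappa\qquad\text{and}\qquad Z^\circ:=Z\cap\{x_0x_1\cdots x_n\neq 0\}.
$$
For a field $E\supset\kappa$, we identify $Z^\circ(E)$ with the set of zeros $(x,y)$ of $f$ with all $x_i\neq0$.
A point of $Z(E)$ is called \emph{anisotropic} if it is a point $(x,y)$ of $Z^\circ(E)$ and $\psi_x$ is anisotropic over $E$.

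\begin{lemma}\label{lem:bounded}
Let $E\supset\kappa$ be complete with respect to a discrete valuation $v$ that is trivial on $\kappa$.
If $(x,y)\in Z^\circ(E)$ is anisotropic, then $v(x_i)=0$ for all $i$ and $v(y_I)\geq 0$ for all $I\in S$.
In other words, the point reduces to a point of $Z^\circ$.
\end{lemma}

\begin{proof}
Put $m=v(x_1\cdots x_n)$.
Since $\emptyset\notin S$, both sums
$$
x_1\cdots x_n=(sG)^2+\sum_{I\in S}x^Iy_I^2\qquad\text{and}\qquad G=\sum_{I\in B}x^I
$$
are of the form $\sum_I x^Iw_I^2$.
Lemma \ref{lem:min} therefore gives
$$
v(x^Iy_I^2)\geq m\ \text{ for }I\in S,\qquad v(x^I)\geq v(G)\geq m/2\ \text{ for }I\in B .
$$
The set $B$ is stable under taking complements, and $v(x^I)+v(x^{[n]\setminus I})=m$.
Hence $v(x^I)=m/2$ for all $I\in B$.
Given $i$, choose $I\not\ni i$ with $|I|=\lfloor n/2\rfloor$.
Then $I$ and $I\cup\{i\}$ both lie in $B$, and so $v(x_i)=0$.
It follows that $m=0$ and that $v(y_I)\geq0$ for all $I\in S$.
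\end{proof}

\begin{proposition}\label{prop:invariant}
Let $L/\kappa$ be a field extension.
A point of $Z(L)$ which is $R$-equivalent to an anisotropic point is anisotropic.
\end{proposition}

\begin{proof}
Let $\gamma:\CP^1_L\to Z_L$ be a morphism such that $\gamma(0)$ is anisotropic.
By symmetry, it suffices to show that $\gamma(\infty)$ is anisotropic.
Since $Z^\circ$ is open, $\gamma$ defines a point $(x,y)\in Z^\circ(L(T))$.
The $x_i$ are units at $T=0$, and $\psi_x$ is anisotropic over $L(T)$ by (\ref{eq:lift}).

Over the completion at any closed point, $\psi_x$ is isomorphic to a diagonal form whose entries are units.
This follows from Theorem \ref{thm:pfister} if it becomes isotropic, and from Lemma \ref{lem:bounded} if it does not.
By Theorem \ref{thm:milnor}, $\psi_x$ comes from a form over $L$, which is necessarily anisotropic.
By (\ref{eq:lift}), $\psi_x$ is thus anisotropic over the completion $L((T^{-1}))$ at $\infty$.
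Lemma \ref{lem:bounded} now shows that $\gamma(\infty)\in Z^\circ(L)$.
The Pfister form of this point is the reduction of $\psi_x$ at $\infty$, which is anisotropic by Lemma \ref{lem:min}.
\end{proof}

\section{An anisotropic point}\label{sec:point}

We keep the notation of Section \ref{sec:hypersurface} and order the coordinates so that $x_0$ comes first and $y_{[n]}$ comes last.

\begin{proposition}\label{prop:point}
There are a field extension $L/\kappa$ and an anisotropic point $p\in Z(L)$ which satisfies (\ref{eq:generic}).
\end{proposition}

\begin{proof}
Put $S'=S\setminus\{[n]\}$.
Let $L_0$ be the field of rational functions over $k_0$ in the $N$ variables $x_1,\dots,x_n$ and $u_I$, $I\in S'$, and let $L=L_0((s^\Q))$.
We set $y_I=su_I$ for $I\in S'$.
The equation $f=0$ then reads
$$
y_{[n]}^2=1-s^2\cdot\frac{G^2+\sum_{I\in S'}x^Iu_I^2}{x_1\cdots x_n},
$$
which has a nonzero solution in $L_0[[s]]$.
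This defines $p\in Z^\circ(L)$.
Condition (\ref{eq:generic}) holds by Section \ref{subsec:hahn} and because $\partial f/\partial y_{[n]}=2x_1\cdots x_ny_{[n]}$.

If the $w_I$ are polynomials over $k_0$ in the variables $x$ and $u$, then the nonzero terms $x^Iw_I^2$ have distinct lexicographic leading monomials, as their exponents differ modulo two.
Hence $\psi_x$ is anisotropic over $L_0$, and so over $L$ by (\ref{eq:lift}).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $k_0=\overline k$ in Section \ref{sec:hypersurface}.
Let $H$ be a generic homogeneous polynomial of degree $d$ over $k_0$, and consider
$$
X:=\{F+tH=0\}\subset\CP^{N+1}_\Omega,\qquad\Omega=\kappa((t^\Q)).
$$
The coefficients of $F$ lie in $\F[s]$, and those of $H$ are algebraically independent over $\F(s,t)$.
So $X$ is generic, and by Lemma \ref{lem:generic} it suffices to show that $X$ is not retract rational.

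Suppose that it is.
By Proposition \ref{prop:degeneration}, the anisotropic point $p\in Z(L)$ from Proposition \ref{prop:point} is $R$-equivalent to a point of $Z(\kappa)$.
By Proposition \ref{prop:invariant}, that point is anisotropic over $L$.
This is absurd, because a form of rank $2^n\geq 2$ over the algebraically closed field $\kappa$ is isotropic.
\end{proof}

\section{Supplements}\label{sec:suppl}

\subsection{Degrees at least five}
The proof of Proposition \ref{prop:invariant} uses nothing about $Z$ except Lemma \ref{lem:bounded}.
A different equation gives the following result of Hotchkiss \cite{Hot}.
The rescaling of coordinates in the proof is in the spirit of \cite[Section 4]{BBPZ}.

\begin{theorem}[Hotchkiss]
The conclusion of Theorem \ref{thm:main} holds for all $d\geq5$ and $N\geq3$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, we may assume that $n:=\lfloor N/2\rfloor\geq 2$.
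Let $k_0,\kappa,\Omega$ be as in Section \ref{sec:proof}.
We use the $N+1$ affine coordinates $x_1,\dots,x_n,z_1,\dots,z_n,y_0,w$, where $y_0$ and all terms involving it are omitted if $N$ is even.
If $h$ is a generic polynomial of degree $d$ over $k_0$, then
$$
\Big(w^2+s\sum_{i=1}^n(x_i+2+z_i)\Big)^2+t^{-2}\sum_{i=1}^nx_i(x_iz_i-1)^2+x_1x_2y_0^2-1+th
$$
defines a generic hypersurface $X$ of degree $d$ over $\Omega$.
Substitute $z_i=(1+ty_i)/x_i$, clear denominators by the least possible monomial in the $x_i$, and homogenize.
We obtain a polynomial $\Phi$ over $\kappa[t]$ which defines a variety birational to $X$.
If $Z$ is its fibre at $t=0$, then $Z^\circ=Z\cap\{x_0\cdots x_n\neq0\}$ is given by
$$
1=A^2+\sum_{i=1}^nx_iy_i^2+x_1x_2y_0^2,\qquad\text{where}\quad A=w^2+\sum_{i=1}^nx_i\big(s^{1/2}(1+x_i^{-1})\big)^2 .
$$
At an anisotropic point over a field $E$ as in Lemma \ref{lem:bounded}, Lemma \ref{lem:min} shows that all terms of the first sum are integral, and then that all terms of the second sum are.
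In particular, $x_i+2+x_i^{-1}$ is integral, so that $v(x_i)=0$.
Hence $w$ and all $y_i$ are integral.
Thus Lemma \ref{lem:bounded} and Proposition \ref{prop:invariant} hold for $Z$.

Finally, put $y_i=su_i$ for all $i$ and $L_0=k_0(x,u)$.
The equation of $Z^\circ$ becomes $w^4=1$ modulo $s$, so it has a simple root $w\in L_0[[s]]$.
As in Proposition \ref{prop:point}, this gives an anisotropic point over $L_0((s^\Q))$ which satisfies (\ref{eq:generic}).
We conclude as in Section \ref{sec:proof}.
\end{proof}

\subsection{Decompositions of the diagonal}
A proper variety $X$ over $\Omega$ has an integral decomposition of the diagonal if the class of its generic point in $\CH_0(X_{\Omega(X)})$ comes from $\CH_0(X)$.
To exclude this, we use Milnor $K$-theory modulo two and the following two facts.
Over a field in which $-1$ is a square, the symbol $\{x_1,\dots,x_n\}\in K^M_n/2$ is zero if and only if $\psi_x$ is isotropic \cite[Main Theorem 3.2]{EL}.
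If $C$ is a normal proper curve over $L$ and $\beta\in K^M_{n+1}(L(C))$, then $\sum_{c}N_{L(c)/L}\,\partial_c\beta=0$, where $c$ runs through the closed points of $C$ \cite[Section 2]{rost}.

\begin{theorem}[Schreieder]\label{thm:diagonal}
The very general hypersurfaces in Theorem \ref{thm:main} have no integral decomposition of the diagonal over $\overline k$.
\end{theorem}

\begin{proof}
Let $Z$, $L$ and $p$ be as in Sections \ref{sec:hypersurface} and \ref{sec:point}.
For a closed point $P\in Z_L$, we define
$$
\theta(P):=N_{L(P)/L}\{x_1(P),\dots,x_n(P)\}\in K^M_n(L)/2
$$
if $P\in Z^\circ_L$, and $\theta(P):=0$ otherwise.
We claim that $\theta$ descends to $\CH_0(Z_L)$.
Let $\nu:C\to Z_L$ be the normalization of an integral closed curve and let $g\in L(C)^*$.
If $\nu(C)$ misses $Z^\circ_L$, then $\theta(\nu_*\operatorname{div}g)=0$ by definition.
Otherwise, let $\beta=\{g,x_1,\dots,x_n\}$.
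If $\nu(c)\in Z_L^\circ$, then $\partial_c\beta=v_c(g)\{x_1(c),\dots,x_n(c)\}$ modulo two.
If not, then $\psi_x$ is isotropic over the completion at $c$ by Lemma \ref{lem:bounded}, and so $\partial_c\beta=0$ modulo two.
Hence $\theta(\nu_*\operatorname{div}g)=\sum_cN_{L(c)/L}\,\partial_c\beta=0$, as claimed.
Since $\theta(p)\neq0$ and $\theta$ vanishes on $Z(\kappa)$, the class of $p$ does not come from $\CH_0(Z)$.

The proof of Lemma \ref{lem:generic} applies equally to decompositions of the diagonal.
It thus suffices to treat $X=\{F+tH=0\}$ over an algebraic closure of $\kappa((t))$.
A decomposition would be defined over a finite extension of $\kappa((t))$, which has the form $\kappa((\tau))$.
As in Proposition \ref{prop:degeneration}, $p$ lifts to a point $\tilde p\in X(L((\tau)))$ over the generic point of $X_{\kappa((\tau))}$.
The class of $\tilde p$ would then come from $\CH_0(X_{\kappa((\tau))})$.
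The specialization homomorphism on Chow groups \cite[Section 20.3]{fulton} commutes with the flat base change $\kappa[[\tau]]\to L[[\tau]]$.
So the class of $p$ would come from $\CH_0(Z)$, a contradiction.
\end{proof}

\begin{remark}
The polynomial $F$ vanishes to order at least $d-2$ along the $r$-plane $\{x_0=\dots=x_n=0\}$.
For $d'\leq d-2$, the hypersurfaces with multiplicity at least $d'$ along a coordinate subspace of this plane form a linear system which is spanned by monomials and contains $Z$.
Its general member is integral by Bertini's theorem.
Taking $H$ generic in this system, the same proofs apply to its very general member.
This recovers \cite[Theorem 8.1]{Sch1}.
\end{remark}

\end{document}
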